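\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp integral inequalities for harmonic functions on mean convex conformal balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the $L^{p}\to L^{np/(n-1)}$ inequality for harmonic functions on scalar flat conformal balls, at exponents for which the inequality is not conformally invariant. In a range of exponents it equals the constant of the halfspace exactly when the boundary is mean convex, and it is attained exactly when the boundary is not. For convex plane domains and for the Euclidean ball we treat all exponents. We also show that the Hardy--Littlewood--Sobolev inequality has the same best constant on $S^n$ and on $\mathbb R^n$ for all exponents.
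\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Carleman's proof \cite{C} of the isoperimetric inequality leads to the estimate
\[
\int_\Omega|F|^{2p}\,dx\le\frac1{4\pi}\Big(\int_{\partial\Omega}|F|^p\,ds\Big)^2
\]
for holomorphic functions on a smooth bounded simply connected plane domain $\Omega$. The constant is the same for all $\Omega$ because the derivative of the Riemann map can be absorbed into $F$. For harmonic functions this is possible only when the dimension $n$ is at least $3$ and the boundary exponent is $p_*=\frac{2(n-1)}{n-2}$. Hang, Wang and Yan \cite{HWY1} found the sharp inequality in that case, and with it the isoperimetric inequality for scalar flat conformal metrics on the ball. We ask how the best constant depends on such a metric at the other exponents.

Except in the discussion of the Hardy--Littlewood--Sobolev inequality, we assume
\[
n\ge2,\qquad 1<p<\infty,\qquad q=\frac{np}{n-1},
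\]
and we put $p_*=\infty$ if $n=2$. Let $B$ be the unit ball of $\mathbb R^n$, $\omega_n$ its volume and $S=\partial B$. Let $Pf$ be the Poisson integral on $\mathbb R^n_+$ of a function $f$ on $\mathbb R^{n-1}$, and let $c_{n,p}$ be the best constant in
\begin{equation}\label{eq1.1}
|Pf|_{L^q(\mathbb R^n_+)}\le c_{n,p}|f|_{L^p(\mathbb R^{n-1})}.
\end{equation}
By \cite[Theorem 1.3]{HWY1}, $c_{n,p}$ is finite and attained, and for $n\ge3$,
\begin{equation}\label{eq1.2}
c_{n,p_*}=\big(n\omega_n^{1/n}\big)^{-1/p_*},\qquad
c_{n,\frac{2(n-1)}n}=\frac1{\sqrt{2(n-2)}\,\pi^{1/4}}
\Big(\frac{(n-2)!}{\Gamma(\frac{n-1}2)}\Big)^{\frac1{2(n-1)}}.
\end{equation}
For a smooth metric $g$ on $\overline B$, let $C_p(g)$ be the best constant in
\begin{equation}\label{eq1.3}
|u|_{L^q(B,g)}\le C_p(g)\,|u|_{L^p(S,g)},
\end{equation}
where $u$ is the $g$-harmonic extension of an arbitrary function in $L^p(S)$. We write $H_g$ for the mean curvature of $S$, which is $n-1$ for the Euclidean metric $g_0$. Our main result is the following (see Theorem \ref{thm3.1} and Theorem \ref{thm4.1}).

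\begin{theorem}\label{thm1.1}
Assume $(n-2)q\le n+2$. Let $g$ be a smooth scalar flat metric on $\overline B$ conformal to $g_0$.
\begin{itemize}
\item If $H_g\ge0$, then $C_p(g)=c_{n,p}$ and (\ref{eq1.3}) has no maximizing function.
\item If $H_g<0$ somewhere and $p>1+\frac1n$, then $C_p(g)>c_{n,p}$ and (\ref{eq1.3}) has a maximizing function.
\end{itemize}
\end{theorem}

In every dimension both statements apply on a nonempty interval of exponents, and there the value of $C_p(g)$ characterizes mean convexity. For $3\le n\le6$ we may take $q=2$, and the constant is explicit. For example, when $n=3$ and $H_g\ge0$, we have the sharp inequality
\[
\int_Bu^2\,dV_g\le\frac1{2\sqrt\pi}\Big(\int_S|u|^{4/3}\,dS_g\Big)^{3/2}.
\]
In the plane there is no restriction on $p$ and no smoothness is needed.

\begin{theorem}\label{thm1.2}
Let $\Omega\subset\mathbb R^2$ be a bounded convex domain and $1<p<\infty$. Every nonzero harmonic function $u\in C(\overline\Omega)$ satisfies
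\[
|u|_{L^{2p}(\Omega)}<c_{2,p}|u|_{L^p(\partial\Omega)},
\]
and for no such $\Omega$ can the constant be lowered.
\end{theorem}

For the Euclidean ball we can also treat all exponents.

\begin{theorem}\label{thm1.3}
If $1<p<p_*$, then $C_p(g_0)=c_{n,p}$ and there is no maximizing function. If $p\ge p_*$, then $C_p(g_0)=(n\omega_n^{1/n})^{-1/p}$ and constants are maximizing functions.
\end{theorem}

Much of the work following \cite{HWY1} concerns conformally invariant inequalities. We mention \cite{HWY2,JX} for general conformal classes, \cite{DZ,G,CGZ} for other kernels and weights, and \cite{FPR,YZ} for stability. The problem closest to ours is the harmonic version of Carleman's inequality on the disk, studied by Kalaj and Me\v strovi\'c \cite{KM}, Kalaj \cite{K} and Melentijevi\'c \cite{M}. They obtain upper bounds for $C_p(g_0)$ when $n=2$. Theorem \ref{thm1.3} identifies this constant with that of the halfplane.

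The maximizers of (\ref{eq1.1}) are not known explicitly in general, and our upper bound does not use them. Inversion at a point of $S$ turns (\ref{eq1.1}) into a weighted inequality on $B$. Mean convexity says that the weight belonging to $g$ is a power mean of these weights. We then show that a weighted $L^p\to L^q$ bound for a positive operator passes, with the same constant, to power means of every order between $0$ and $q$ (Proposition \ref{prop2.1}). Order $0$ is the positive case of interpolation with change of measure, due to Stein and Weiss \cite{SW}, and the orders between $p$ and $q$ follow from Minkowski's inequality. We need the remaining orders as well.

The same argument applies to the Hardy--Littlewood--Sobolev inequality. Lieb \cite{L} used its equivalence with an inequality on the sphere in the conformally invariant case. The best constants agree in the other cases too.

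\begin{theorem}\label{thm1.4}
Let $n\ge1$, $0<\alpha<n$, $1<p<\frac n\alpha$ and $\frac1q=\frac1p-\frac\alpha n$. The integral operator with kernel $|x-y|^{\alpha-n}$ has the same norm from $L^p$ to $L^q$ on the unit sphere $S^n\subset\mathbb R^{n+1}$ as on $\mathbb R^n$. If $p\ne\frac{2n}{n+\alpha}$, the norm is not attained on $S^n$.
\end{theorem}

These results do not settle the problem completely. We do not know whether the first part of Theorem \ref{thm1.1} holds for $\frac{n+2}{n-2}<q<\frac{2n}{n-2}$, nor whether Theorem \ref{thm1.2} has an analog for general convex domains in higher dimensions. We also do not compute $c_{n,p}$ beyond (\ref{eq1.2}).

In Section \ref{sec2} we prove the result on power means. In Section \ref{sec3} we derive the upper bounds on conformal balls and prove Theorem \ref{thm1.2}. In Section \ref{sec4} we estimate the decay of maximizers of (\ref{eq1.1}), which gives the lower bounds and the existence statement. Section \ref{sec5} deals with the sphere.

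\section{Power means of weights for positive operators}\label{sec2}

Let $X,Y$ be $\sigma$-finite measure spaces of positive measure, let $K>0$ be measurable on $X\times Y$, and write
\[
(Kf)(x)=\int_YK(x,y)f(y)\,dy\quad\text{for }f\ge0.
\]
A \emph{weight} is a measurable function on the disjoint union of $X$ and $Y$ which is positive and finite almost everywhere. Let $w_\eta$ be a jointly measurable family of weights, indexed by a probability space with measure $\kappa$. Its mean of order $s$ is
\[
w=\Big(\int w_\eta^s\,d\kappa\Big)^{1/s}\quad\text{if }s>0,\qquad
w=\exp\int\log w_\eta\,d\kappa\quad\text{if }s=0.
\]
We assume that these integrals converge absolutely almost everywhere.

\begin{proposition}\label{prop2.1}
Let $1\le p<q<\infty$ be arbitrary, $0\le s\le q$ and $0<C<\infty$. Assume
\[
|w_\eta Kf|_{L^q(X)}\le C|w_\eta f|_{L^p(Y)}
\]
for all $\eta$ and all $f\ge0$. Then the mean $w$ of order $s$ satisfies
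\begin{equation}\label{eq2.1}
|wKf|_{L^q(X)}\le C|wf|_{L^p(Y)}\quad\text{for all }f\ge0.
\end{equation}
If equality holds and $0<|wf|_{L^p(Y)}<\infty$, then for almost every $\eta$ the function $w_\eta/w$ is constant almost everywhere on $\{f>0\}$.
\end{proposition}

\begin{proof}
Put
\[
r_\eta=\frac{w_\eta}w,\qquad\tau=1-\frac sq\in[0,1],\qquad f_\eta=r_\eta^{-\tau}f.
\]
Then $\int r_\eta^s\,d\kappa=1$ and $w_\eta f_\eta=r_\eta^{s/q}wf$. Minkowski's integral inequality in $L^{q/p}(\kappa)$ gives
\begin{equation}\label{eq2.2}
\Big(\int|w_\eta f_\eta|_{L^p(Y)}^q\,d\kappa\Big)^{p/q}
\le\int_Y\Big(\int r_\eta^s\,d\kappa\Big)^{p/q}(wf)^p\,dy=|wf|^p_{L^p(Y)}.
\end{equation}
Next we claim that for almost every $(x,y)$,
\begin{equation}\label{eq2.3}
m(x,y):=\int r_\eta(x)^s\Big(\frac{r_\eta(x)}{r_\eta(y)}\Big)^\tau d\kappa\ge1.
\end{equation}
If $s>0$, the function $\eta\mapsto(r_\eta(y)/r_\eta(x))^s$ has mean $1$ with respect to the probability measure $r_\eta(x)^sd\kappa$, and we apply Jensen's inequality to $t\mapsto t^{-\tau/s}$. If $s=0$, we have $\int\log r_\eta\,d\kappa=0$, and we apply it to the exponential function.

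Now $(w_\eta Kf_\eta)(x)=w(x)r_\eta(x)^{s/q}F_\eta(x)$, where
\[
F_\eta(x)=\int_YK(x,y)\Big(\frac{r_\eta(x)}{r_\eta(y)}\Big)^\tau f(y)\,dy.
\]
By Jensen's inequality and (\ref{eq2.3}),
\begin{align*}
\int(w_\eta Kf_\eta)(x)^q\,d\kappa
&\ge w(x)^q\Big(\int r_\eta(x)^sF_\eta(x)\,d\kappa\Big)^q\\
&=w(x)^q\Big(\int_YK(x,y)m(x,y)f(y)\,dy\Big)^q\ge(wKf)(x)^q.
\end{align*}
Integrating over $X$ and using the hypothesis and (\ref{eq2.2}), we get
\[
|wKf|^q_{L^q(X)}\le\int|w_\eta Kf_\eta|^q_{L^q(X)}d\kappa
\le C^q\int|w_\eta f_\eta|^q_{L^p(Y)}d\kappa\le C^q|wf|^q_{L^p(Y)}.
\]

Suppose equality holds. If $\tau>0$, then $m=1$ almost everywhere on $X\times\{f>0\}$, because $K>0$ and $Kf$ is finite almost everywhere. The convex functions used for (\ref{eq2.3}) are strictly convex, so $r_\eta(y)=r_\eta(x)$ for almost every $(\eta,x,y)$ with $f(y)>0$. The conclusion follows from Fubini's theorem. If $\tau=0$, we use equality in (\ref{eq2.2}). Since $L^{q/p}(\kappa)$ is strictly convex, its unit vectors $\eta\mapsto r_\eta(y)^p$ must coincide for almost every $y$ with $f(y)>0$. This gives the same conclusion.
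\end{proof}

\section{The sharp inequality on conformal balls}\label{sec3}

Let $P_B$ be the Poisson integral of $B$, with kernel
\[
P_B(x,\xi)=\frac1{n\omega_n}\frac{1-|x|^2}{|x-\xi|^n},
\]
and put
\[
\varepsilon=\frac{n-1}p-\frac{n-2}2=\frac nq-\frac{n-2}2.
\]
Thus $\varepsilon>0$ exactly when $p<p_*$. A metric $g=\lambda^2g_0$ is scalar flat when $\lambda^{\frac{n-2}2}$ (for $n=2$, $\log\lambda$) is harmonic. In that case $u$ is $g$-harmonic if and only if $\lambda^{\frac{n-2}2}u$ is harmonic. Taking $f=\lambda^{\frac{n-2}2}u$ on $S$, we see that (\ref{eq1.3}) is the inequality
\begin{equation}\label{eq3.1}
|\lambda^\varepsilon P_Bf|_{L^q(B)}\le C_p(g)|\lambda^\varepsilon f|_{L^p(S)}.
\end{equation}

For $\eta\in S$, the inversion $\phi_\eta(x)=\frac{x-\eta}{|x-\eta|^2}$ maps $B$ onto the halfspace $\{y\cdot\eta<-\frac12\}$, with conformal factor
\[
J_\eta(x)=|x-\eta|^{-2}.
\]
We identify this halfspace with $\mathbb R^n_+$ so that $\phi_\eta(-\eta)=0$. The point $\phi_\eta(x)$ has height $\frac12(1-|x|^2)J_\eta(x)$, and
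\begin{equation}\label{eq3.2}
|\phi_\eta(x)-\phi_\eta(\xi)|^2=J_\eta(x)J_\eta(\xi)|x-\xi|^2.
\end{equation}
Substituting in the Poisson kernel, we find that
\begin{equation}\label{eq3.3}
f=J_\eta^{\frac{n-2}2}\,\tilde f\circ\phi_\eta\quad\text{implies}\quad
P_Bf=J_\eta^{\frac{n-2}2}\,(P\tilde f)\circ\phi_\eta.
\end{equation}
After a change of variables, (\ref{eq1.1}) for $\tilde f$ becomes
\begin{equation}\label{eq3.4}
|J_\eta^\varepsilon P_Bf|_{L^q(B)}\le c_{n,p}|J_\eta^\varepsilon f|_{L^p(S)}.
\end{equation}

For a probability measure $\kappa$ on $S$ and $0\le\sigma\le\frac{n-2}2$, let $\lambda_{\sigma,\kappa}$ be the mean of order $\sigma$ of the functions $J_\eta$. The defining integral converges absolutely on $B$ and, by Fubini's theorem, almost everywhere on $S$.

\begin{proposition}\label{prop3.1}
Assume $\varepsilon>0$, $0\le\sigma\le\min\{\varepsilon q,\frac{n-2}2\}$, and $\kappa$ is not a Dirac mass. Then
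\[
|\lambda_{\sigma,\kappa}^\varepsilon P_Bf|_{L^q(B)}<c_{n,p}|\lambda_{\sigma,\kappa}^\varepsilon f|_{L^p(S)}
\]
whenever the right hand side is positive and finite.
\end{proposition}

\begin{proof}
We may assume $f\ge0$. The function $\lambda_{\sigma,\kappa}^\varepsilon$ is the mean of order $\sigma/\varepsilon\le q$ of the weights $J_\eta^\varepsilon$, so Proposition \ref{prop2.1} applies to (\ref{eq3.4}). If equality held, there would be $\eta\ne\eta'$ and $c>0$ such that $J_\eta=cJ_{\eta'}$ on a subset of $S$ of positive measure. On this set
\[
0=|\xi-\eta'|^2-c|\xi-\eta|^2=2(1-c)-2\xi\cdot(\eta'-c\eta).
\]
Hence $c=1$ and $\eta'=\eta$, a contradiction.
\end{proof}

Curvature conditions provide representations of this kind.

\begin{theorem}\label{thm3.1}
Let $g=\lambda^2g_0$ be a smooth scalar flat metric on $\overline B$ and $1<p<p_*$. Assume one of the following:
\begin{enumerate}
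\item[(a)] $H_g\ge0$ and $(n-2)q\le n+2$;
\item[(b)] $n\ge3$, the induced metric on $S$ has nonnegative scalar curvature, and $(n-2)q\le n+3$;
\item[(c)] $g=g_0$.
\end{enumerate}
Then $|\lambda^\varepsilon P_Bf|_{L^q(B)}<c_{n,p}|\lambda^\varepsilon f|_{L^p(S)}$ for every nonzero $f\in L^p(S)$.
\end{theorem}

\begin{proof}
We are free to multiply $\lambda$ by a positive constant. Note also that
\begin{equation}\label{eq3.5}
\sigma\le\varepsilon q\quad\text{if and only if}\quad(n-2)q\le2n-2\sigma.
\end{equation}

(a) Let $h=1+\partial_\nu\log\lambda=\frac{\lambda H_g}{n-1}\ge0$, where $\nu$ is the Euclidean outer normal. Assume first $n\ge3$, and put $\rho=\lambda^{\frac{n-2}2}$ and $D=x\cdot\nabla+\frac{n-2}2$. The function $D\rho$ is harmonic with boundary value $\frac{n-2}2\rho h$, and
\[
D|x-\eta|^{2-n}=\frac{n-2}2\,\frac{1-|x|^2}{|x-\eta|^n}\quad\text{for }\eta\in S.
\]
Hence the two sides of
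\[
\rho(x)=\frac1{n\omega_n}\int_S|x-\eta|^{2-n}\rho(\eta)h(\eta)\,dS(\eta)
\]
have the same image under $D$. Their difference is homogeneous of negative degree and bounded near $0$, so it vanishes. The identity extends to $\overline B$ by continuity. Thus $\lambda$ is a constant multiple of $\lambda_{\frac{n-2}2,\kappa}$, where $\kappa$ is proportional to $\rho h\,dS$.

If $n=2$, then $1+x\cdot\nabla\log\lambda$ is harmonic with boundary value $h$ and equals $1$ at the origin. So $d\kappa=h\,dS/2\pi$ is a probability measure, and the identity
\begin{equation}\label{eq3.6}
1+x\cdot\nabla\log J_\eta=\frac{1-|x|^2}{|x-\eta|^2}
\end{equation}
shows that $\lambda/\lambda_{0,\kappa}$ is constant. In both cases Proposition \ref{prop3.1} applies by (\ref{eq3.5}).

(b) and (c). We may assume $n\ge3$, since for $n=2$ case (c) is contained in (a). We first show that, up to a constant factor,
\begin{equation}\label{eq3.7}
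\lambda=\lambda_{\sigma,\kappa}\quad\text{on }S.
\end{equation}
In case (c) we take $\sigma=0$ and the uniform measure. In case (b) we take $\sigma=\frac{n-3}2$. If $n\ge4$, the conformal Laplacian of $S$ sends $\lambda^{\frac{n-3}2}$ to a nonnegative function, and its Green function is a positive multiple of $|\xi-\eta|^{3-n}$. This gives (\ref{eq3.7}). If $n=3$ and $k\ge0$ is the Gauss curvature of the boundary, then
\[
-\Delta_S\log\lambda=k\lambda^2-1,\qquad-\Delta_S\log J_\eta=4\pi\delta_\eta-1,
\]
so (\ref{eq3.7}) holds with $d\kappa=k\lambda^2dS/4\pi$.

Next we compare the two functions in $B$. Let $\theta=\frac{2\sigma}{n-2}\in[0,1)$ and $\rho_\eta=J_\eta^{\frac{n-2}2}$. Since $\rho_\eta$ is positive and harmonic, Fatou's lemma gives $P_B\rho_\eta\le\rho_\eta$. If $\theta>0$, Minkowski's inequality in $L^{1/\theta}$ of the harmonic measure yields
\[
\lambda^\sigma=\Big(P_B\Big[\Big(\int\rho_\eta^\theta\,d\kappa\Big)^{1/\theta}\Big]\Big)^\theta
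\le\int(P_B\rho_\eta)^\theta\,d\kappa\le\lambda_{\sigma,\kappa}^\sigma\quad\text{in }B.
\]
If $\theta=0$, H\"older's inequality yields
\[
\lambda^{\frac{n-2}2}=P_B\Big[\exp\int\log\rho_\eta\,d\kappa\Big]
\le\exp\int\log P_B\rho_\eta\,d\kappa\le\lambda_{0,\kappa}^{\frac{n-2}2}\quad\text{in }B.
\]
So $\lambda\le\lambda_{\sigma,\kappa}$ in $B$, with equality on $S$. As $\varepsilon>0$, the theorem follows from (\ref{eq3.5}) and Proposition \ref{prop3.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $\Phi:B\to\Omega$ be a Riemann map and $\lambda=|\Phi'|$. Since $\Omega$ is convex,
\[
1+x\cdot\nabla\log\lambda=\operatorname{Re}\Big(1+\frac{z\Phi''}{\Phi'}\Big)>0
\]
(see \cite[Section 2.5]{D2}). By Herglotz's theorem and (\ref{eq3.6}), $\lambda=\lambda(0)\lambda_{0,\kappa}$ in $B$ for a probability measure $\kappa$. It is not a Dirac mass, because $\Omega$ has finite area. Since $\partial\Omega$ is rectifiable, arc length pulls back to $\lambda\,dS$, where $\lambda$ is the radial limit (see \cite[Chapter 3]{D1}). The bounds $\sqrt r\,|\xi-\eta|\le|r\xi-\eta|\le2$ and dominated convergence show that $\lambda=\lambda(0)\lambda_{0,\kappa}$ almost everywhere on $S$. The inequality is now Proposition \ref{prop3.1} for $f=u\circ\Phi$.

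To see that the constant is sharp, place the origin at a point of $\partial\Omega$ with a unique supporting line, so that $\Omega\subset\mathbb R^2_+$. As $\delta\downarrow0$, the domains $\Omega_\delta=\delta^{-1}\Omega$ increase to $\mathbb R^2_+$. In any fixed disk their boundaries are eventually graphs whose slopes tend to $0$. Let $f\in C_c^\infty(\mathbb R)$ and $u=Pf$, so that $|u(x)|\le C(1+|x|)^{-1}$. By convexity, $\partial\Omega_\delta\cap\{|x|<R\}$ has length at most $2\pi R$. Hence the integral of $|u|^p$ over $\partial\Omega_\delta\cap\{|x|\ge R\}$ is $O(R^{1-p})$, uniformly in $\delta$. It follows that
\[
|u|_{L^p(\partial\Omega_\delta)}\to|f|_{L^p(\mathbb R)},\qquad
|u|_{L^{2p}(\Omega_\delta)}\to|Pf|_{L^{2p}(\mathbb R^2_+)}.
\]
The best constant is invariant under dilation of the domain, so it is at least $c_{2,p}$.
\end{proof}

\section{Mean convexity and the existence of maximizing functions}\label{sec4}

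For a function $v$ on $\mathbb R^n_+$, write $(Tv)(\xi)=\int_{\mathbb R^n_+}P(x,\xi)v(x)\,dx$. By \cite[Theorems 1.3 and 1.4]{HWY1}, (\ref{eq1.1}) has a maximizer $f_0$ which is positive, smooth, radial and decreasing, and satisfies
\begin{equation}\label{eq4.1}
f_0^{p-1}=T(u_0^{q-1}),\qquad u_0=Pf_0.
\end{equation}
In particular $f_0$ and $u_0$ are bounded.

\begin{proposition}\label{prop4.1}
If $p>1+\frac1n$, then
\[
\int_{\mathbb R^n_+}|x|\,u_0^q\,dx<\infty\quad\text{and}\quad
\int_{\mathbb R^{n-1}}|\xi|\,f_0^p\,d\xi<\infty.
\]
\end{proposition}

\begin{proof}
Homogeneity and the form of the Poisson kernel give
\begin{align}
P(|\xi|^{-\gamma})&\le C|x|^{-\gamma}\quad\text{for }0<\gamma<n-1,\label{eq4.2}\\
T(|x|^{-\beta})&\le C|\xi|^{1-\beta}\quad\text{for }1<\beta<n+1.\label{eq4.3}
\end{align}
Let $\gamma_0=\frac{n-1}p=\frac nq$. Since $(n-1)q=np>n+1$ and $\frac{nq}{p-1}>\frac{n^2}{n-1}>n+1$, we may fix $\gamma$ with
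\[
\frac{n+1}q<\gamma<\min\Big\{n-1,\frac n{p-1}\Big\}.
\]
As $f_0$ is radial, decreasing and in $L^p$, the function $|\xi|^{\gamma_0}f_0$ is bounded and tends to $0$ at infinity. So for every $\delta>0$ we have $f_0\le\delta|\xi|^{-\gamma_0}+C_\delta|\xi|^{-\gamma}$, and (\ref{eq4.2}) shows that $|x|^{\gamma_0}u_0\to0$ at infinity. Because $\gamma_0(q-p)=1$, for every $\delta>0$ there is $M_\delta$ such that
\begin{equation}\label{eq4.4}
u_0^{q-1}\le\delta|x|^{-1}u_0^{p-1}+M_\delta|x|^{-1-(p-1)\gamma}\quad\text{on }\mathbb R^n_+.
\end{equation}
Suppose that for some $a,b\ge0$,
\begin{equation}\label{eq4.5}
f_0^{p-1}\le a|\xi|^{-(p-1)\gamma}+b|\xi|^{-(p-1)\gamma_0}.
\end{equation}
By (\ref{eq4.2}), $u_0^{p-1}$ obeys the corresponding bound, up to a constant factor. Then (\ref{eq4.1}), (\ref{eq4.3}) and (\ref{eq4.4}) give (\ref{eq4.5}) with $(a,b)$ replaced by $(C\delta a+CM_\delta,\,C\delta b)$, where $C=C(n,p,\gamma)$. We choose $C\delta=\frac12$ and iterate, starting from $a=0$ and $b$ large. In the limit $f_0\le C|\xi|^{-\gamma}$, and hence $u_0\le C|x|^{-\gamma}$. Since $\gamma q>n+1$, the first integral is finite.

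As $u_0$ is bounded, we also have $u_0^{q-1}\le C|x|^{-\beta}$ with $\beta=(n+1)(1-\frac1q)\in(1,n+1)$. Thus $f_0^{p-1}\le C|\xi|^{1-\beta}$. Since
\[
\beta-1=n-\frac{n^2-1}{np}>\frac{n(p-1)}p,
\]
the second integral is finite.
\end{proof}

\begin{theorem}\label{thm4.1}
Let $g=\lambda^2g_0$ be a smooth scalar flat metric on $\overline B$ and $1<p<p_*$. Then $C_p(g)\ge c_{n,p}$. The inequality is strict if $p>1+\frac1n$ and $H_g<0$ somewhere. Whenever it is strict, $C_p(g)$ is attained.
\end{theorem}

\begin{proof}
Fix $\xi_0\in S$, let $\eta=-\xi_0$, and put $\Lambda=(\lambda/J_\eta)\circ\phi_\eta^{-1}$. In the coordinates $\phi_\eta$, the metric $g$ is $\Lambda^2$ times the Euclidean metric and $\xi_0$ is the origin. The function $\Lambda$ is smooth, positive and bounded on $\overline{\mathbb R^n_+}$. After scaling $g$ we may assume $\Lambda(0)=1$, and then
\[
\partial_n\Lambda(0)=-\frac{H_g(\xi_0)}{n-1}.
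\]
We test (\ref{eq3.1}) with the function (\ref{eq3.3}) given by $\tilde f=f_0(\cdot/\delta)$. After rescaling, this yields
\[
C_p(g)\ge Q(\delta):=
\frac{\big(\int_{\mathbb R^n_+}\Lambda(\delta x)^{\varepsilon q}u_0^q\,dx\big)^{1/q}}
{\big(\int_{\mathbb R^{n-1}}\Lambda(\delta\xi)^{\varepsilon p}f_0^p\,d\xi\big)^{1/p}}.
\]
By dominated convergence $Q(\delta)\to c_{n,p}$ as $\delta\downarrow0$.

Now let $p>1+\frac1n$. For $t>0$ we have $|\Lambda(x)^t-1|\le C_t|x|$. By Proposition \ref{prop4.1} we may therefore differentiate both integrals at $\delta=0$. The tangential derivatives of $\Lambda$ contribute nothing, by radial symmetry. Hence
\[
Q(\delta)=c_{n,p}\Big(1-\delta\,\frac{\varepsilon H_g(\xi_0)}{n-1}\,
\frac{\int x_nu_0^q\,dx}{\int u_0^q\,dx}+o(\delta)\Big),
\]
which exceeds $c_{n,p}$ for small $\delta$ if $H_g(\xi_0)<0$.

Finally assume $C_p(g)>c_{n,p}$. This constant is finite by Theorem \ref{thm3.1}(c). Let $f_i$ be a maximizing sequence for (\ref{eq3.1}) with $|\lambda^\varepsilon f_i|_{L^p(S)}=1$. Along a subsequence, $f_i\rightharpoonup f$ in $L^p(S)$, and $|\lambda^\varepsilon f_i|^pdS\rightharpoonup\mu$ and $|\lambda^\varepsilon P_Bf_i|^qdx\rightharpoonup\nu$ as measures on $\overline B$. There are at most countably many points $\zeta_j\in S$ such that
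\begin{equation}\label{eq4.6}
\begin{gathered}
\nu=|\lambda^\varepsilon P_Bf|^qdx+\sum_j\nu_j\delta_{\zeta_j},\qquad
\mu\ge|\lambda^\varepsilon f|^pdS+\sum_j\mu_j\delta_{\zeta_j},\\
\nu_j\le c_{n,p}^q\,\mu_j^{q/p}.
\end{gathered}
\end{equation}
On the halfspace and without weights, this concentration compactness statement is \cite[Proposition 3.1]{HWY1}. To obtain (\ref{eq4.6}) near a point $\xi_0\in S$, let $\chi$ be the characteristic function of the hemisphere centered at $\xi_0$, and apply that proposition to $\chi f_i$ through (\ref{eq3.3}). The weight $\Lambda^\varepsilon$ is continuous and positive, so it cancels at each atom. The remainder $P_B((1-\chi)f_i)$ converges uniformly near $\xi_0$. By the Brezis--Lieb lemma it does not change the defect measure there.

Put $t=|\lambda^\varepsilon f|^p_{L^p(S)}\in[0,1]$. Taking total masses in (\ref{eq4.6}), we get
\[
C_p(g)^q\le C_p(g)^q\,t^{q/p}+c_{n,p}^q(1-t)^{q/p}.
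\]
Since $q>p$ and $c_{n,p}<C_p(g)$, this forces $t=1$. Hence $f_i\to f$ in $L^p(S)$, and $f$ is a maximizer.
\end{proof}

The condition $(n-2)q\le n+2$ implies $p<p_*$, so Theorem \ref{thm1.1} follows from Theorem \ref{thm3.1}(a) and Theorem \ref{thm4.1}.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
For $p<p_*$ we combine Theorem \ref{thm3.1}(c) with Theorem \ref{thm4.1}. Let $p\ge p_*$. At the exponent $p_*$ there is no weight in (\ref{eq3.4}). We apply that inequality to $|f|^{p/p_*}$ and use $|P_Bf|^{p/p_*}\le P_B(|f|^{p/p_*})$. By (\ref{eq1.2}),
\[
|P_Bf|_{L^q(B)}\le\big(n\omega_n^{1/n}\big)^{-1/p}|f|_{L^p(S)},
\]
and equality holds for $f=1$.
\end{proof}

\section{The Hardy--Littlewood--Sobolev inequality on the sphere}\label{sec5}

In this section $\alpha,p,q$ are as in Theorem \ref{thm1.4}. Let $N$ be the norm of convolution with $|x|^{\alpha-n}$ from $L^p(\mathbb R^n)$ to $L^q(\mathbb R^n)$, and put
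\[
(If)(x)=\int_{S^n}|x-y|^{\alpha-n}f(y)\,dS(y),\qquad
\varepsilon=\frac nq-\frac{n-\alpha}2=\frac np-\frac{n+\alpha}2.
\]

\begin{proof}[Proof of Theorem \ref{thm1.4}]
For $\eta\in S^n$, the inversion $\phi_\eta$ maps $S^n\setminus\{\eta\}$ onto a copy of $\mathbb R^n$. If $f=J_\eta^{\frac{n+\alpha}2}\tilde f\circ\phi_\eta$, then (\ref{eq3.2}) gives
\[
If=J_\eta^{\frac{n-\alpha}2}\,\big(|x|^{\alpha-n}*\tilde f\big)\circ\phi_\eta.
\]
So the Euclidean inequality becomes
\[
|J_\eta^\varepsilon If|_{L^q(S^n)}\le N|J_\eta^\varepsilon f|_{L^p(S^n)}.
\]
The mean of order $0$ of the weights $J_\eta^\varepsilon$, with respect to the uniform measure, is constant. By Proposition \ref{prop2.1}, $I$ has norm at most $N$. If $p\ne\frac{2n}{n+\alpha}$, then $\varepsilon\ne0$, and equality is excluded as in the proof of Proposition \ref{prop3.1}.

For the lower bound, fix $\eta$ and let $\tilde f=\psi(\cdot/\delta)$, where $\psi\ge0$ is a nonzero function in $C_c(\mathbb R^n)$. The weight $J_\eta^\varepsilon$ is continuous and positive at $\phi_\eta^{-1}(0)$. Rescaling and Fatou's lemma give
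\[
\liminf_{\delta\downarrow0}\frac{|If|_{L^q(S^n)}}{|f|_{L^p(S^n)}}
\ge\frac{\big||x|^{\alpha-n}*\psi\big|_{L^q(\mathbb R^n)}}{|\psi|_{L^p(\mathbb R^n)}},
\]
and the supremum of the right hand side is $N$.
\end{proof}

Theorem \ref{thm3.1}(a) has a counterpart here, in which scalar curvature replaces mean curvature.

\begin{proposition}\label{prop5.1}
Let $n\ge3$, $\alpha=2$ and $q\le\frac{n+2}{n-2}$. Let $g$ be a smooth metric on $S^n$, conformal to the round one, with scalar curvature $R_g\ge0$. Put $L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g$. Then every $u\in C^\infty(S^n)$ satisfies the Sobolev inequality with the Euclidean constant,
\[
|u|_{L^q(S^n,g)}\le\frac N{n(n-2)\omega_n}\,|L_gu|_{L^p(S^n,g)}.
\]
\end{proposition}

\begin{proof}
Let $g$ be $\lambda^2$ times the round metric. The round conformal Laplacian has inverse $I/(n(n-2)\omega_n)$, and it sends $\lambda^{\frac{n-2}2}$ to a nonnegative function. Hence $\lambda$ is a constant multiple of a mean of order $\frac{n-2}2$ of the functions $J_\eta$. The assumption on $q$ says that $\frac{n-2}2\le\varepsilon q$. Proposition \ref{prop2.1} therefore gives $|\lambda^\varepsilon If|_{L^q}\le N|\lambda^\varepsilon f|_{L^p}$. We take $f=\lambda^{\frac{n+2}2}L_gu$, for which $If=n(n-2)\omega_n\lambda^{\frac{n-2}2}u$.
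\end{proof}

\end{document}
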